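# Heat distribution function for motion in a general potential at finite time and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an overdamped Brownian particle in equilibrium in a static potential in $d$ dimensions, at any temperature and over any time $t$. We determine the singularities of the distribution $P(Q,t)$ of the heat $Q$, with exact amplitudes. In 1D the barrier tops add steps and further peaks to the known side bands of the minima. For potentials growing like $|x|^n$, $n>0$, we prove that $\ln P\simeq-\beta|Q|\Phi(\tau)$ at large $|Q|$, uniformly in $t>0$. Here $\tau\propto t|Q|^{1-2/n}$ and $\Phi$ is given by quadrature. The known long time tail persists at finite time if and only if $n>2$. At fixed $t$, $-\ln P$ grows like $|Q|^{2n/(3n-2)}$ for $1<n<2$ and like $|Q|^{2/n}$ for $n\le1$.

---

The heat that a colloidal particle or a single molecule exchanges with its surroundings is a random quantity whose distribution can be measured [1,2]. At finite time this distribution has been calculated for a short list of solvable models, notably the harmonic trap [2–4], the logarithmic potential [5] and linear underdamped motion [6]. A general static potential was treated by Fogedby and Imparato [7], in 1D and at times so long that the initial and final positions are independent. At low temperature they found a sum of Bessel functions, with a logarithmic side band for each pair of minima. For a potential growing like $x^n$ they found the tails $|Q|^{1/n-1}e^{-\beta|Q|}$. A later study of the equilibrium problem [8] also leaves the finite time correlations aside.

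In this letter we lift the restrictions to long times, low temperature and one dimension. We obtain the exact band structure, Eq. (9), and a large deviation law for the tails that holds uniformly from $t=0^+$ to $t=\infty$, Eq. (14). For $n>2$ we also obtain the prefactor of the tails, Eqs. (28) and (29). With $k_{\rm B}$ and the mobility set to one, the particle obeys

$$\frac{dx}{dt}=-\nabla U+\xi,\qquad\langle\xi_\mu(t)\xi_\nu(0)\rangle=2T\delta_{\mu\nu}\delta(t).\tag{1}$$

It starts in the Boltzmann state $e^{-\beta U}/Z$, $\beta=1/T$, and absorbs the heat $Q(t)=U(x(t))-U(x(0))$ [9].

We assume that $U\ge0$ is smooth, that each of its derivatives is polynomially bounded, and that its critical points are nondegenerate. At large $|x|$ we require

$$\partial^\alpha(U-U_\infty)=o(|x|^{n-|\alpha|}),\qquad|\alpha|\le2.\tag{2}$$

Here $U_\infty$ is homogeneous of degree $n>0$, positive and smooth away from the origin, and the set $\{U_\infty\le1\}$ is convex. The potential itself may have any number of wells. In 1D we have $U_\infty=A_\pm|x|^n$ for $x\gtrless0$, and the convexity is automatic. Below, $c$, $C$ and $N$ denote positive constants that may depend on $U$ and $T$, but not on $Q$ or $t$ unless indicated.

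The generator $L=T\nabla^2-\nabla U\cdot\nabla$ is related in the usual way to a Schrödinger operator,

$$H=-e^{-\beta U/2}Le^{\beta U/2}=-T\nabla^2+V,\qquad V=\tfrac14\beta|\nabla U|^2-\tfrac12\nabla^2U.\tag{3}$$

We have $H\ge0$, with the normalized zero mode $\psi_0=Z^{-1/2}e^{-\beta U/2}$, and $V$ is bounded below by (2). If $\mathcal K_t$ is the kernel of $e^{-tH}$, the joint density of $x=x(0)$ and $y=x(t)$ is

$$\rho_t(x,y)=Z^{-1}e^{-\beta(U(x)+U(y))/2}\mathcal K_t(x,y)>0.\tag{4}$$

With $F(x,y)=U(y)-U(x)$,

$$P(Q,t)=\int\frac{dp}{2\pi}e^{ipQ}\langle e^{-ipQ(t)}\rangle,\qquad\langle e^{-ipQ(t)}\rangle=\int dx\,dy\,\rho_t\,e^{-ipF}.\tag{5}$$

Since $\rho_t$ is symmetric, $P$ is even in $Q$.

We first need a bound on the kernel. The Feynman–Kac formula [10] gives $\mathcal K_t\le Ct^{-d/2}$ for $t\le1$. For $t\ge1$, $H\ge0$ gives $\mathcal K_t(x,y)^2\le\mathcal K_1(x,x)\mathcal K_1(y,y)\le C$. Moreover,

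$$2\partial_t\mathcal K=[T\nabla_x^2+T\nabla_y^2-V(x)-V(y)]\mathcal K.$$

For a uniformly parabolic equation with smooth bounded coefficients on a unit cylinder, the interior derivatives of a solution are bounded by its $L^1$ norm [11]. We apply this after rescaling a cylinder of radius $(2+|x|+|y|+1/t)^{-N}$, with $N$ large, and obtain

$$|\partial^\alpha\mathcal K_t(x,y)|\le C_\alpha(1+|x|+|y|+1/t)^{N_\alpha}.\tag{6}$$

By (4), $\rho_t$ and all its derivatives therefore decay faster than any power.

Now use a smooth cutoff to remove from $\rho_t$ a part supported near the finitely many critical points of $F$. On the support of the rest, the field $\nabla F/|\nabla F|^2$ has polynomially bounded derivatives. Repeated integration by parts bounds the contribution of the rest to the characteristic function by $C_k(1+1/t)^{N_k}(1+|p|)^{-k}$, for every $k$. The removed part affects only an arbitrarily small neighborhood of the critical values of $F$. Hence $P$ is smooth away from these values, and for $|Q|$ beyond a fixed threshold

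$$|\partial_Q^kP(Q,t)|\le C_k(1+1/t)^{N_k}\qquad\text{for all }t>0.\tag{7}$$

The band structure comes from the removed part. Let $x_i$ be the critical points of $U$, with energies $U_i$, Hessian determinants $k_i$, and $m_i$ unstable directions. The critical points of $F$ are the pairs $(x_i,x_j)$, where the Hessian of $F$ has determinant $\pm k_ik_j$ and signature $2(m_i-m_j)$. The stationary phase formula [12] in $2d$ variables gives, for $p\to+\infty$,

$$\begin{gathered}\langle e^{-ipQ(t)}\rangle=p^{-d}\sum_{ij}w_{ij}\,e^{-ip(U_j-U_i)+i\pi(m_j-m_i)/2}+O(p^{-d-1}),\\ w_{ij}(t)=\frac{(2\pi)^d\rho_t(x_i,x_j)}{|k_ik_j|^{1/2}}>0.\end{gathered}\tag{8}$$

Negative $p$ follows by complex conjugation. We multiply by $(ip)^{d-1}$ and invert the Fourier transform. The remainder is integrable and yields a continuous function. Up to continuous functions, $\int_1^\infty dp\cos(pq)/p=-\ln|q|$ and $\int_1^\infty dp\sin(pq)/p=(\pi/2)\operatorname{sgn}q$. Setting $q_{ij}=Q-(U_j-U_i)$ and $\phi_{ij}=\pi(d-1+m_j-m_i)/2$, we arrive at

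$$\frac{\partial^{d-1}P}{\partial Q^{d-1}}=-\sum_{ij}w_{ij}(t)\left[\frac{\cos\phi_{ij}}{\pi}\ln|q_{ij}|+\frac{\sin\phi_{ij}}{2}\operatorname{sgn}q_{ij}\right]+\text{continuous}.\tag{9}$$

This holds at every $t>0$ and $T>0$. The mechanism is that of the van Hove singularities in a density of states [13]. The positions and types of the singular terms are fixed by the potential, and time and temperature enter only through the weights. For $d\ge2$ the distribution itself is bounded and continuous.

In 1D, using $K_0(z)=-\ln z+$ continuous for the modified Bessel function, (9) reads

$$P(Q,t)=\frac1\pi\sum_{m_i=m_j}w_{ij}K_0(\beta|q_{ij}|)-\frac12\sum_{m_i\ne m_j}(m_j-m_i)\,w_{ij}\operatorname{sgn}q_{ij}+\text{continuous}.\tag{10}$$

For $t\to\infty$ we have $\rho_t(x_i,x_j)\to e^{-\beta(U_i+U_j)}/Z^2$. Keeping only the minima and evaluating $Z$ in the harmonic approximation then reproduces the Bessel sum of Ref. [7]. That sum omits two families of singularities. Each pair of barrier tops gives a logarithmic peak, and each pair of a minimum and a barrier top gives a step.

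The steps are not small corrections. Take a double well with minima at energies $0$ and $U_2>0$, curvature $k_1$ in the lower well, and a barrier top of energy $U_b$ and curvature $-k_b$. At long times and low temperature the step at $Q=U_b$ has the height $\beta(k_1/k_b)^{1/2}e^{-\beta U_b}$ to leading order. The whole Bessel sum of Ref. [7] is only of order $\beta^{1/2}e^{-\beta U_b}$ at that point.

We turn to the tails and take $Q>0$. Let $A=U_\infty(e)$ be the maximum of $U_\infty$ on the unit sphere, so that $\nabla U_\infty(e)=nAe$. By convexity $U_\infty^{1/n}$ is subadditive, and hence Lipschitz with constant $A^{1/n}$. It follows that

$$|\nabla U_\infty|^2\le\gamma(U_\infty),\qquad\gamma(v)=n^2A^{2/n}v^a,\qquad a=2-2/n,\tag{11}$$

with equality on the ray through $e$. For $E\ge0$ we define

$$f_E(v)=\sqrt{\tfrac14+E/\gamma(v)}-\tfrac12,\qquad\text{so that}\qquad f_E(f_E+1)=E/\gamma,\tag{12}$$

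and

$$\begin{gathered}S(u,Q,t)=\sup_{E\ge0}\left[\int_u^{u+Q}f_E(v)\,dv-Et\right],\\ J(Q,t)=Q+\inf_{u\ge0}\,[u+S(u,Q,t)].\end{gathered}\tag{13}$$

Here $u$ is the lower of the two end energies, and $S$ is the cost of descending from $u+Q$ to $u$ within the time $t$. Our main result is that, at any fixed temperature,

$$\boxed{\ \lim_{|Q|\to\infty}\ \sup_{t>0}\ \left|\frac{\ln P(Q,t)}{\beta J(|Q|,t)}+1\right|=0.\ }\tag{14}$$

The expression (13) is an optimal path action of the kind familiar from weak noise theory [14] and from the tails of work distributions [15]. We first evaluate it and then prove (14) by matching upper and lower bounds.

Rescaling $u$ and $v$ by $Q$, and $E$ by $\gamma(Q)$, gives

$$J(Q,t)=Q\,\Phi(\tau),\qquad\tau=n^2A^{2/n}Q^{1-2/n}\,t,\tag{15}$$

where $\Phi\ge1$ is (13) with $Q=1$, $t=\tau$ and $\gamma(v)=v^a$. For $\kappa\ge1$ we have $f_{\kappa^2E}+\frac12\le\kappa(f_E+\frac12)$. Substituting $E\to\kappa^2E$ in (13) gives the second of the inequalities

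$$\Phi(\kappa\tau)\le\Phi(\tau)\le\kappa\,\Phi(\kappa\tau),\tag{16}$$

and the first is immediate. Small relative changes in $Q$ and $t$ thus produce small relative changes in $J$, uniformly in $t$.

We work in the rescaled variables. The bracket defining $S$ is strictly concave in $E$. If $\tau\ge\int_u^{u+1}dv/\gamma$, its maximum is at $E=0$. Otherwise it is at the unique $E>0$ for which

$$\tau=\int_u^{u+1}\frac{dv}{\sqrt{\gamma^2+4E\gamma}}.\tag{17}$$

Put $\tau_c=\int_0^1v^{-a}dv$, which equals $n/(2-n)$ for $n<2$ and is infinite for $n\ge2$. For $\tau\ge\tau_c$ the optimum is $u=E=0$, and $\Phi=1$. For $\tau<\tau_c$ there are two cases.

If $n\le1$, then $f_E$ is nondecreasing in $v$, so $u=0$. In this case $\Phi=1+\int_0^1f_E\,dv-E\tau$, with $E>0$ given by (17). For example, $n=1$ gives $\Phi=(1+\tau)^2/4\tau$.

If $n>1$, the derivative of $u+S$ with respect to $u$ is $1+f_E(u+1)-f_E(u)$, with $E$ the maximizer. It tends to $-\infty$ as $u\to0$, because $E$ stays positive. The minimum is therefore at some $u>0$ with $f_E(u)=1+f_E(u+1)\equiv\lambda$, which forces $E>0$ and $\lambda>1$. By (12), $E=\lambda(\lambda+1)u^a=\lambda(\lambda-1)(u+1)^a$. With $\theta=u/(u+1)$, Eq. (17) becomes

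$$\tau=(1-\theta)^{a-1}\int_\theta^1\frac{dz}{\sqrt{z^{2a}+4\lambda(\lambda-1)z^a}},\qquad\theta=\left(\frac{\lambda-1}{\lambda+1}\right)^{1/a}.\tag{18}$$

The right side is $(1-\theta)^a$ times the mean of the integrand over $[\theta,1]$. Both factors decrease with $\lambda$, so $\lambda$ is unique. From (12) we have $vf_E'=-aE/\sqrt{\gamma^2+4E\gamma}$. An integration by parts then gives $\int_u^{u+1}f_E\,dv=\lambda-1-u+aE\tau$, and

$$\Phi=\lambda+(a-1)\,\lambda(\lambda-1)(1-\theta)^{-a}\,\tau.\tag{19}$$

For $n=2$ the integral in (18) is elementary and $\Phi=(1-e^{-\tau})^{-1/2}$. This agrees with the exact harmonic solution [3].

The limits of $\Phi$ are simple. For $\tau\to\infty$, taking $u$ small and fixed in (13) shows that $\Phi\to1$. For small $\tau$ we use $\sqrt{E/\gamma}-\frac12\le f_E\le\sqrt{E/\gamma}$, which gives $S=I(u)^2/4\tau+O(1)$ with $I(u)=\int_u^{u+1}v^{-a/2}dv$. For $n\le1$ the smallest value of $I$ is $I(0)=n$. For $n>1$ we have $(u+1)^{-a}\le I^2\le u^{-a}$. Minimizing over $u$,

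$$\Phi(\tau)=O(1)+\begin{cases}n^2/4\tau,&n\le1,\\[2pt](1+1/a)\,(a/4\tau)^{1/(1+a)},&n>1.\end{cases}\tag{20}$$

In particular, $\ln Q$ and $\ln(1+1/t)$ are $o(J)$. Here and in the proof of (14), $o(\cdot)$ refers to $Q\to\infty$ uniformly in $t$, and we return to the original units.

To bound $P$ from above, fix a small $\epsilon>0$ and put $\kappa=1+\epsilon$. For the function $h(x)=\exp(-\beta\int_u^{U(x)}f_E\,dv)$ we find

$$Lh=\left[\beta f_E(f_E+1)|\nabla U|^2-f_E'|\nabla U|^2-f_E\nabla^2U\right]h.$$

Equation (12) gives $|f_E'|\le|a|f_E/v$. At large $U$, Eqs. (2) and (11) give $|\nabla^2U|\le C|\nabla U|^2/U$ and $\limsup|\nabla U|^2/\gamma(U)\le1$. Since also $f_E\le f_E(f_E+1)$, there is a level $u_0$, depending on $\epsilon$ but not on $E$, such that

$$Lh\le\beta E\,\frac{|\nabla U|^2}{\gamma(U)}\Big(1+\frac CU\Big)h\le\kappa\beta E\,h\qquad\text{for }U\ge u_0.\tag{21}$$

For $u\ge u_0$, the process $e^{-\kappa\beta Es}h(x(s))$, stopped when $U$ reaches $u$, is thus a positive supermartingale. Since $h=1$ at that level, optional stopping and optimization over $E$ give the following bound. A particle starting at energy at least $u+Q'$ reaches the level $u$ within the time $t$ with probability at most $e^{-\beta S(u,Q',\kappa t)}$.

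Let $\Pi(Q)=\int_Q^\infty P$. By symmetry this is the probability that $U(x(0))-U(x(t))\ge Q$. We split this event according to $U(x(t))\in[j,j+1)$, $j=0,1,\dots$, and set $u=\max(j+1,u_0)$ and $Q'=Q-1-u_0$. The particle must start at an energy of at least $j+Q\ge u+Q'$, which has probability at most $C_\epsilon e^{-(1-\epsilon)\beta(j+Q)}$. It must then reach the level $u$. Therefore

$$\Pi(Q)\le C_\epsilon\sum_je^{-\epsilon\beta j}\,e^{-(1-2\epsilon)\beta[u+Q'+S(u,Q',\kappa t)]}\le C_\epsilon'\,e^{-(1-2\epsilon)\beta J(Q',\kappa t)}.\tag{22}$$

To pass to the density we use the Landau–Kolmogorov inequality on the half line $[Q,\infty)$ [16],

$$\|\Pi'\|_\infty\le C_k\|\Pi\|_\infty^{1-1/k}\|\Pi^{(k)}\|_\infty^{1/k}.$$

By (7) the last factor is at most $e^{o(J)}$. Taking $k>1/\epsilon$ and using (15) and (16), we obtain $\ln P\le-(1-C\epsilon)\beta J+o(J)$.

To bound $P$ from below, let $\omega(s)$ be a path from $x$ to $y$ with square integrable velocity. Let $b(s)$ be a Brownian bridge from $0$ to $0$, with variance $2Ts(t-s)/t\le2Ts$ per component. Shifting the Feynman–Kac integral by $\omega$ produces a term linear in $b$, of mean zero. Jensen's inequality then yields

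$$\ln\mathcal K_t(x,y)\ge-\frac d2\ln(4\pi Tt)-\int_0^tds\left[\frac\beta4|\dot\omega|^2+\langle V(\omega+b)\rangle\right].\tag{23}$$

We build $\omega$ from a motion along the ray through $e$, where $U_\infty$ equals $W(r)=Ar^n$. Put $u_*=0$ for $n<2$ and $u_*=1$ for $n\ge2$, and let $t_*=\int_{u_*}^{u_*+Q}dv/\gamma$. If $t<t_*$, then $\tau<\tau_c$; we take the optimal pair $(u,E)$ found above and set $t'=t$. If $t\ge t_*$, we take $(u,E)=(u_*,0)$ and $t'=t_*$.

Let $r(s)$ increase according to $\dot r=(W'^2+4E)^{1/2}$ from $r_0$ to $r_1$, where $W(r_0)=u$ and $W(r_1)=u+Q$. By (17), or by the definition of $t_*$, this motion takes the time $t'$. Its action is

$$u+\frac Q2+\frac14\int_0^{t'}(\dot r^2+W'^2)\,ds=u+Q+\int_u^{u+Q}f_E\,dv-Et'\le J+1.\tag{24}$$

Let $D=r_1-r_0$ and let $B$ be the unit ball about $r_0e$. For $x\in B$ and $|y-x-De|\le2\epsilon D$, we use in (23) the path

$$\omega(s)=x+(y-x)\frac{r(s)-r_0}{D},\qquad0\le s\le t'.$$

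It satisfies $|\dot\omega|\le(1+2\epsilon)\dot r$ and $|\omega-re|\le1+2\epsilon r$. By (2) there is a radius $R_\epsilon$ such that

$$V(\omega+b)\le(1+C\epsilon)\,\beta W'(r)^2/4\qquad\text{whenever }r\ge R_\epsilon\text{ and }|b|\le\epsilon r.$$

When either condition fails, $|\omega+b|\le C_\epsilon(1+|b|)$, and so $V\le C_\epsilon(1+|b|)^{2n}$.

These exceptional terms are negligible in (23). For $n\ge2$ we have $t'\le t_*\le C\ln Q$, so they contribute $O((\ln Q)^{n+1})$. For $n<2$, $\dot r\ge W'$ implies $r(s)\ge cs^{1/(2-n)}$. The time spent at $r<R_\epsilon$ is then bounded, and the probability that $|b|>\epsilon r$ is at most $C\exp(-c_\epsilon s^{n/(2-n)})$. Their contribution is therefore bounded by a constant depending on $\epsilon$.

We also have $U(x)+U(y)\le(1+C\epsilon)(2u+Q)+C_\epsilon$, and $t'$ is at most a power of $Q$. For $t=t'$, Eqs. (4), (23) and (24) thus give

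$$\ln\rho_t(x,y)\ge-(1+C\epsilon)\beta J-o(J),\qquad x\in B,\quad|y-x-De|\le\epsilon D.\tag{25}$$

For $t>t_*$ the particle spends the spare time near the ball $B$, which is now independent of $Q$. We claim that $\int_B\mathcal K_s(x,z)\,dz\ge c$ for all $x\in B$ and $s>0$. For $s\le1$ this follows from (23) with a straight path. For $s>1$, the positivity of $\mathcal K_1$ on $B\times B$ and the spectral theorem bound the integral below by $c\langle1_B,e^{-(s-1)H}1_B\rangle\ge c\langle1_B,\psi_0\rangle^2$. The semigroup property now gives $\mathcal K_t(x,y)\ge c\inf_{z\in B}\mathcal K_{t_*}(z,y)$. Since $D\to\infty$ in this case, $|y-z-De|\le\epsilon D+2\le2\epsilon D$, and the preceding estimate applies to the pair $(z,y)$. Hence (25) holds for all $t>0$.

It remains to impose the constraint $F=Q$. Fix $x\in B$. Integrating (2) along $e$ gives $F(x,x+De)=Q+o(Q)$. On the ball $|y-x-De|\le\epsilon D$ we have $\nabla U(y)=W'(r_1)(e+O(\epsilon))$ for large $Q$. Also $Q\le CDW'(r_1)$, by convexity of $W$ if $n\ge1$ and because $r_0=0$ if $n<1$. For small $\epsilon$, every line parallel to $e$ that passes within $\epsilon D/2$ of the center therefore meets the surface $F=Q$ inside the ball. The integral of $\delta(F-Q)$ over this ball is thus at least $c(\epsilon D)^{d-1}/W'(r_1)$. This is at least $e^{-o(J)}$, because $Q\le W(r_1)\le J+1$ and $D\ge cQ/W'(r_1)$. Integrating (25) over $x\in B$ gives $\ln P\ge-(1+C\epsilon)\beta J-o(J)$. Since $\epsilon$ is arbitrary, (14) is proved.

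At a fixed time, $|Q|\to\infty$ sends $\tau$ to $0$ for $n<2$ and to $\infty$ for $n>2$. Equations (14), (15) and (20) then give, with relative error tending to zero,

$$-T\ln P(Q,t)\simeq\begin{cases}\dfrac{(|Q|/A)^{2/n}}{4t},&0<n\le1,\\[10pt]\dfrac{3n-2}{2n-2}\left[\dfrac{(n-1)\,Q^2}{2n^3A^{2/n}\,t}\right]^{n/(3n-2)},&1<n<2,\\[10pt]\dfrac{|Q|}{\sqrt{1-e^{-4At}}},&n=2,\\[10pt]|Q|,&n>2.\end{cases}\tag{26}$$

The limits $t\to\infty$ and $|Q|\to\infty$ therefore do not commute for $n\le2$. The unusual exponent in the second line reflects a compromise. The optimal path keeps to energies $u\gg|Q|$, where the force is so large that a short displacement transfers the heat $Q$, and pays the Boltzmann cost $\beta u$ for being there.

Because (14) is uniform in $t$, the second line also holds for $n\ge2$ at times short enough that $\tau\to0$. For a quartic double well, such as the model of Ref. [7], it gives a stretched exponential,

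$$-T\ln P\simeq\frac53\left(\frac{3Q^2}{128\sqrt A\,t}\right)^{2/5},$$

for large $|Q|\ll1/(At^2)$. This crosses over to the Boltzmann tail through (18) and (19).

For $n<2$ the crossover is a sharp transition. The rate $J$ equals $|Q|$ precisely when $t\ge|Q|^{2/n-1}/[n(2-n)A^{2/n}]$, the time needed to slide down from the energy $|Q|$ along the stiffest direction. For $n<1$, Defaveri, Barkai and Kessler [17] found a dynamical transition on the same scale in the distribution of the position. The range $n\le1$, where $u=0$, is its counterpart for the heat.

Finally, we determine the prefactor for $n>2$ at fixed $t$. Let $G_t(y,x)$ be the transition density from $y$ to $x$. For large $Q$ the symmetry of $\rho_t$ gives

$$P(Q,t)=\frac{e^{-\beta Q}}{Z}\int dx\,e^{-\beta U(x)}\int dy\,\delta\big(U(y)-U(x)-Q\big)\,G_t(y,x).\tag{27}$$

As a function of $x$, $G_t$ solves the Fokker–Planck equation and has unit mass. The interior estimate used for (6) therefore gives $G_t+|\nabla_xG_t|\le C_t(1+|x|)^N$, uniformly in $y$.

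For a lower bound, note that $LU\le C-cU^a$ with $a>1$. By Jensen's inequality the mean energy $M(s)$ of a particle released at $y$ obeys $\dot M\le C-cM^a$. At any positive time it is therefore bounded independently of $y$. This return from infinity in finite time is the well-known property behind ultracontractivity for $n>2$ [18,19]. At time $t/2$ the particle lies in a $y$-independent ball with probability at least $1/2$, and so $G_t(y,x)\ge c_t$ for $|x|\le1$ and all $y$.

By (2), $\int dy\,\delta(U(y)-v)$ lies between two positive multiples of $v^{d/n-1}$ at large $v$. Inserting these bounds in (27), we obtain for large $|Q|$, in any dimension,

$$c_t\,|Q|^{d/n-1}e^{-\beta|Q|}\le P(Q,t)\le C_t\,|Q|^{d/n-1}e^{-\beta|Q|}.\tag{28}$$

In 1D the amplitude converges. Solutions of (1) driven by the same noise do not cross, so $x(t)$ is monotone in the starting point $y$. It has limits as $y\to\pm\infty$, which are finite by the bound on $M$. The bound on $\nabla_xG_t$ turns this into pointwise convergence of the densities, $G_t(y,x)\to G_t(\pm\infty,x)$. The equation $U(y)=v$ has two roots at large $v$, where $|U'|\simeq nA_\pm^{1/n}v^{1-1/n}$. Dominated convergence in (27) gives

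$$\lim_{|Q|\to\infty}\frac{P(Q,t)}{|Q|^{1/n-1}e^{-\beta|Q|}}=\frac1{nZ}\sum_\pm A_\pm^{-1/n}\int dx\,e^{-\beta U(x)}\,G_t(\pm\infty,x).\tag{29}$$

The amplitude is the mean Boltzmann factor, after the time $t$, of a particle released from infinity. As $t\to\infty$ each integral tends to $Z(2\beta)/Z(\beta)$, which supplies the constant in the long time tail of Ref. [7]. Together with (26), Eq. (29) shows that this form of the tail holds at finite time if and only if $n>2$.

In this letter we have obtained the singularities and the tails of the heat distribution for a general static potential, at any time and temperature and in any dimension. All critical points of the potential enter the band structure, with weights given by the joint density of the end points. The exponent of the tails depends only on the stiffest wing and is described at all times by one scaling function. For $n\le2$ we have determined this exponent but not the prefactor, and for $n>2$, $d>1$ the prefactor only up to the constants in (28). The scaling function for a leading term $U_\infty$ with nonconvex sublevel sets remains to be found.

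---

[1] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[2] A. Imparato, L. Peliti, G. Pesce, G. Rusciano, and A. Sasso, Phys. Rev. E **76**, 050101(R) (2007).

[3] R. van Zon and E. G. D. Cohen, Phys. Rev. E **69**, 056121 (2004).

[4] D. Chatterjee and B. J. Cherayil, Phys. Rev. E **82**, 051104 (2010).

[5] P. V. Paraguassú and W. A. M. Morgado, arXiv:2009.09519.

[6] P. V. Paraguassú, R. Aquino, and W. A. M. Morgado, arXiv:2102.09115.

[7] H. C. Fogedby and A. Imparato, J. Phys. A **42**, 475004 (2009), arXiv:0905.4632.

[8] H. C. Fogedby, arXiv:2009.03165.

[9] K. Sekimoto, J. Phys. Soc. Jpn. **66**, 1234 (1997).

[10] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, New York, 1979).

[11] O. A. Ladyženskaja, V. A. Solonnikov, and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, Providence, 1968).

[12] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Theorem 7.7.5.

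[13] L. Van Hove, Phys. Rev. **89**, 1189 (1953).

[14] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, New York, 1984).

[15] A. Engel, Phys. Rev. E **80**, 021120 (2009).

[16] M. K. Kwong and A. Zettl, *Norm Inequalities for Derivatives and Differences* (Springer, Berlin, 1992).

[17] L. Defaveri, E. Barkai, and D. A. Kessler, arXiv:2309.13126.

[18] E. B. Davies and B. Simon, J. Funct. Anal. **59**, 335 (1984).

[19] V. Bansaye, P. Collet, S. Martínez, S. Méléard, and J. San Martín, Trans. Amer. Math. Soc. **372**, 5781 (2019).
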